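\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\guess}{\mathbf{guess}}
\newcommand{\err}{\mathbf{err}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}

\allowdisplaybreaks

\title{\bf On the Randomized Complexity of Round-Robin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Round-robin, in which agents take turns choosing their favorite remaining good, is a basic method for dividing indivisible goods fairly.
For $n$~agents and $m$~goods, we show that its outcome can be computed in $O(nm+m\log m)$ expected time on every instance, and that $\Omega(nm\log(m/\delta))$ queries are needed if the answers are noisy and the allowed error probability is~$\delta$.
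Both bounds are tight for randomized algorithms, closing the two worst-case gaps left by Li, Manurangsi, Scarlett, and Suksompong.
\end{abstract}

\section{Introduction}

Drafting players, assigning seats in courses, and splitting an estate all call for a fair way to hand out goods that cannot be divided.
A large literature addresses this task \citep{AmanatidisAzBi23}, and much of it is built on a few simple procedures.
It is therefore natural to ask exactly how much work these procedures require.

The best known of them is probably \emph{round-robin}: the agents move in a fixed cyclic order, and each one takes the good that she likes most among those still available.
Under additive utilities, the result is \emph{envy-free up to one good (EF1)}, meaning that no agent prefers another agent's bundle to her own once a suitable good is deleted from that bundle \citep{CaragiannisKuMo19}.
Unlike envy cycle elimination \citep{LiptonMaMo04}, round-robin never asks an agent to evaluate a set of goods, since comparisons between two single goods determine its outcome.\footnote{If queries about sets are allowed and any EF1 allocation is acceptable, far fewer queries suffice when $m$ is large \citep{OhPrSu21,DupreIg26,LinLiTa26}. In another direction, \citet{GowdaHeHu26} studied the parallel complexity of round-robin and proved it to be CC-complete.}

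The complexity of computing this outcome for $n$ agents and $m$ goods was studied by \citet{LiMaSc25}.
They gave a deterministic implementation with running time $O(nm\log(m/n))$, and proved that $\Omega(nm+m\log m)$ comparisons are necessary even with randomization.
They also attained the running time $O(nm+m\log m)$, but only on average over independent and uniformly random preferences.
For queries that are answered incorrectly with constant probability, they obtained an upper bound of $O(nm\log(m/\delta))$ and a lower bound of $\Omega(nm\log(1/\delta)+m\log(m/\delta))$, where $\delta$ is the allowed probability of a wrong output.
To our knowledge, none of these bounds has been improved since.
In both settings, the worst-case upper and lower bounds can differ by a factor of order $\log m$, for example when $m=n^2$ and $\delta$ is constant.
By contrast, \citet{Suksompong26} recently determined the deterministic complexity of envy cycle elimination to be $\Theta(nm)$.

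In this paper, we close both gaps for randomized algorithms.
Without noise, the known lower bound is the right answer: we give an algorithm that never errs and takes $O(nm+m\log m)$ expected time for all preferences.
Our algorithm bears some resemblance to that of \citet{Suksompong26}, who creates one record per agent and good, lets outdated records go stale instead of repairing them, and charges the work of a stack to discarded entries.
For round-robin, the obstacle is that every pick deletes a good from all $n$ rankings, and repairing $n$ priority queues costs a logarithmic factor.
We therefore place the goods in a single array, let each agent index it once, and never update these indices.
This is efficient if the goods are grouped according to a good guess of who will receive them.
Our main new ingredient is a lemma showing that running round-robin on a random half of the goods yields such a guess.\footnote{Recursing on a random sample and testing the other elements against its solution is a classical paradigm \citep{ClarksonSh89,KargerKlTa95}, and our analysis leaves out one element at a time as in the work of \citet{Chan98}.}
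With noise, the known upper bound is the right answer: we prove that $\Omega(nm\log(m/\delta))$ queries are necessary.
We do not determine whether the noiseless bound can also be achieved deterministically.

\section{Preliminaries}
\label{sec:prelim}

We write $[k]$ for $\{1,\dots,k\}$, and $\one[\cdot]$ for the indicator of an event.
An instance has a set of agents $N=[n]$ and a set~$M$ of $m$~goods, where $m\ge n\ge 2$.
Agent~$i$ has a utility $u_i(g)\ge 0$ for each good~$g$.
Following \citet{LiMaSc25}, we take each agent's utilities to be distinct, and write $g\succ_i h$ if $u_i(g)>u_i(h)$.

For $t\ge 1$, let $a(t)\in N$ be the agent with $a(t)\equiv t \pmod n$.
The \emph{run} on a set $G\subseteq M$ consists of \emph{turns} $t=1,\dots,|G|$; in turn~$t$, agent~$a(t)$ picks her favorite good among the goods of~$G$ not picked before.
Turns $1,\dots,n$ form the first \emph{round}, turns $n+1,\dots,2n$ the second, and so on.
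The \emph{round-robin allocation of~$G$} is $(A_1,\dots,A_n)$, where $A_i$ is the set of goods picked by agent~$i$.
Our task is to compute this allocation for $G=M$.

A \emph{comparison query} $(i,g,h)$ asks whether $g\succ_i h$, and a \emph{value query} $(i,g)$ asks for $u_i(g)$.
In the \emph{noiseless} model, all answers are correct, so two value queries can replace a comparison query.
In the \emph{noisy} model, each answer is corrupted independently with a constant probability $\rho\in(0,1/2)$, even if the same query is repeated.
A corrupted comparison is reversed, and a corrupted value is chosen by an adversary.
Running times refer to the word RAM, with unit cost for a query or a random bit.

We will use the following standard result on \emph{range maxima} \citep{GabowBeTa84,BenderFa00}.
An array of $k$ elements from a totally ordered set can be preprocessed deterministically with $O(k)$ time and comparisons so that, for any interval of positions, the position of its largest element can be returned in constant time.
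All comparisons are made in a single pass with a stack, which builds the Cartesian tree of the array.

\section{Algorithm}

This section concerns the noiseless model, for which we prove the following bound.

\begin{theorem}
\label{thm:algorithm}
There is a randomized algorithm using noiseless comparison queries that always outputs the round-robin allocation and takes $O(nm+m\log m)$ expected time on every instance.
\end{theorem}

The proof relies on two lemmas.
The first says that a random sample predicts the recipients of the goods well, and the second lets us compute the predictions quickly.

Fix a set $G\subseteq M$ with round-robin allocation $(A_1,\dots,A_n)$.
For $g\in G$, let $r(g)$ be the number of rounds preceding the round in which $g$ is picked, and let
\[
x_i(g)=|\{h\in A_i : h\succ_i g\}|.
\]
In each of the first $r(g)$ rounds, every agent picks a good that she prefers to~$g$.
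Moreover, the agent who picks~$g$ prefers it to all of her later picks.
Hence,
\begin{equation}
\label{eq:x}
x_i(g)\ge r(g)\ \text{ for all } i\in N,\quad\text{with equality if } g\in A_i.
\end{equation}
Given $S\subseteq G$ and $g\in G$, let $t_S(g)$ be the turn in which $g$ is picked in the run on $S\cup\{g\}$, and define
\[
\guess(g)=a(t_S(g)) \qquad\text{and}\qquad \err(g)=x_{\guess(g)}(g)-r(g)\ge 0.
\]
Informally, $\err(g)$ is the number of rounds by which the guessed agent is too late for~$g$ in the run on~$G$.
Note that the runs on $S$ and $S\cup\{g\}$ make the same picks before turn $t_S(g)$.
Indeed, as long as the two sets of available goods differ at most in~$g$, an agent who does not pick~$g$ makes the same choice in both runs.

\begin{lemma}
\label{lem:sample}
If $S$ contains each good of $G$ independently with probability $1/2$, then
\[
\EE\Bigl[\sum_{g\in G}\err(g)\Bigr]\le \frac{3|G|}{2}.
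\]
\end{lemma}

\begin{proof}
Let $(B_1,\dots,B_n)$ be the round-robin allocation of~$S$, so that $g\in B_i$ exactly when $g\in S$ and $i=\guess(g)$.
For $g\in G$, let
\[
\hat r(g)=\left\lfloor \frac{t_S(g)-1}{n}\right\rfloor
\qquad\text{and}\qquad
y_i(g)=|\{h\in B_i : h\succ_i g\}|.
\]
The first $\hat r(g)$ rounds of the runs on $S$ and $S\cup\{g\}$ coincide, and in each of them every agent picks a good that she prefers to~$g$.
Together with \eqref{eq:x} applied to the run on~$S$, this gives
\begin{equation}
\label{eq:y}
y_i(g)\ge \hat r(g)\ \text{ for all } i\in N,\quad\text{with equality if } g\in B_i.
\end{equation}

Define $d_i(g)=\one[g\in A_i]-2\cdot\one[g\in B_i]$.
The sum of $d_i(h)$ over all $h\in G$ with $h\succ_i g$ equals $x_i(g)-2y_i(g)$.
Expanding the square for each agent~$i$ along her ranking, we get
\begin{equation}
\label{eq:square}
0\le\sum_{i\in N}\Bigl(\sum_{g\in G}d_i(g)\Bigr)^2
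=\sum_{g\in G}\sum_{i\in N}d_i(g)^2+2\sum_{g\in G}D(g),
\end{equation}
where
\[
D(g)=\sum_{i\in N}d_i(g)\bigl(x_i(g)-2y_i(g)\bigr).
\]
Since $d_i(g)^2\le \one[g\in A_i]+4\cdot\one[g\in B_i]$, the double sum on the right-hand side of \eqref{eq:square} is at most $|G|+4|S|$, which has expectation $3|G|$.

Now fix $g\in G$, let $i$ be the agent with $g\in A_i$, and let $j=\guess(g)$.
By \eqref{eq:x} and \eqref{eq:y},
\begin{align*}
D(g)&=\bigl(x_i(g)-2y_i(g)\bigr)-2\cdot\one[g\in S]\cdot\bigl(x_j(g)-2y_j(g)\bigr)\\
&\le \bigl(r(g)-2\hat r(g)\bigr)-2\cdot\one[g\in S]\cdot\bigl(r(g)+\err(g)-2\hat r(g)\bigr).
\end{align*}
The number $r(g)$ does not depend on~$S$.
Both $\hat r(g)$ and $\err(g)$ are determined by the set $S\cup\{g\}$, which is independent of the event $g\in S$.
As this event has probability $1/2$, it follows that
\[
\EE[D(g)]\le \EE\bigl[r(g)-2\hat r(g)\bigr]-\EE\bigl[r(g)+\err(g)-2\hat r(g)\bigr]=-\EE[\err(g)].
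\]
Taking expectations in \eqref{eq:square} yields $0\le 3|G|-2\sum_{g\in G}\EE[\err(g)]$, as claimed.
\end{proof}

The bound in the next lemma goes back to work of \citet{GaoGuKi93} on finding extrema with unary predicates.
The stack procedure in its proof is folklore, and we include it for completeness.

\begin{lemma}
\label{lem:min}
Let $z_1,\dots,z_n\in[K]$ be unknown, and suppose that for any index~$i$ and integer~$c$ we can test in constant time whether $z_i\le c$.
Then $z^*=\min_i z_i$ can be found deterministically in $O(n+\log K)$ time.
\end{lemma}

\begin{proof}
Round $K$ up to a power of two.
We work in phases.
A phase starts with a set $C\subseteq[n]$ such that $\min_{i\in C}z_i=z^*$, and with an interval of integers $I_0\ni z^*$ whose size is a power of two.
Initially, $C=[n]$ and $I_0=[K]$.
If $|I_0|=1$, we are done.

Otherwise, we build a stack of indices $i_1,\dots,i_k$ with intervals $I_1,\dots,I_k$, where $I_\ell$ is a half of $I_{\ell-1}$ and contains $z_{i_\ell}$.
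Starting with $k=0$, process each $i\in C$ as follows.
\begin{enumerate}
\item While $k\ge 1$ and $z_i<\min I_k$, pop $i_k$ and discard it.
\item Now $z_i\ge\min I_k$; for $k=0$, this holds because $z^*\in I_0$.
If $z_i>\max I_k$ or $|I_k|=1$, discard~$i$.
Otherwise, push $i$ together with the half of $I_k$ that contains~$z_i$.
\end{enumerate}
When an index is discarded, its value either exceeds $z^*$ or equals that of an index on the stack.
Thus, after all of $C$ has been processed, the stack contains an index with value~$z^*$.

Let $h\le k$ be the largest number such that $\min I_h\le z^*$.
We have $h\ge1$, since all values on the stack lie in~$I_1$.
To find $h$ with $O(k)$ tests, start from $h=k$ and go through the indices~$i$ on the stack, decreasing~$h$ as long as $z_i<\min I_h$.
Since $z^*\le z_{i_h}$, we have $z^*\in I_h$, whereas $z_{i_\ell}\ge\min I_\ell>z^*$ for all $\ell>h$.
We can therefore start the next phase with the set $\{i_1,\dots,i_h\}$ and the interval~$I_h$.

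A phase takes $O(|C|)$ time, because each index is pushed and popped at most once.
A phase that passes on $h$ indices also shrinks the interval by a factor of~$2^h$.
Hence, the sizes of the sets $C$ in all phases after the first add up to at most $\log_2 K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We give a recursive procedure that takes a set $G\subseteq M$ and returns the sequence of picks in the run on~$G$.
The algorithm calls it with $G=M$.

\medskip

\underline{Description}:
If $G$ is empty, return the empty sequence.
Otherwise, let $k=|G|$ and proceed as follows.
\begin{enumerate}
\item Form $S$ by including each good of $G$ independently with probability $1/2$.
Recursively compute the picks $s_1,\dots,s_{|S|}$ of the run on~$S$.

\item Compute $\guess(g)$ for every $g\in G$.
If $g=s_t$, this is $a(t)$.
If $g\notin S$, let $z_i$ be the first turn $t\le|S|$ such that $a(t)=i$ and $g\succ_i s_t$, with $z_i=|S|+1$ if there is no such turn.
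Find $z^*=\min_i z_i$ by Lemma~\ref{lem:min}, and set $\guess(g)=a(z^*)$.

The test ``$z_i\le c$'' is carried out as follows.
If $c>|S|$, the answer is yes.
Otherwise, if $c<i$, the answer is no.
In the remaining case, let $t$ be the last turn of agent~$i$ with $t\le c$, and query whether $g\succ_i s_t$.

\item For each agent~$j$, sort the goods $g$ with $\guess(g)=j$ from best to worst according to~$\succ_j$.
Concatenate the $n$ sorted lists into one array $g_1,\dots,g_k$.

\item For each agent~$i$, preprocess the whole array for range maxima with respect to~$\succ_i$.
These $n$ structures are never modified.

\item Call a maximal interval of positions whose goods have not been picked a \emph{segment}.
Keep the segments in a linked list, which initially contains only $[k]$.
For $t=1,\dots,k$, use the structure of agent~$a(t)$ to find her favorite good in each segment, and let her pick the best of these goods.
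Replace the segment of the picked good by the at most two segments that remain of it.
Return the sequence of picks.
\end{enumerate}

\medskip

\underline{Correctness}:
In every turn of Step~5, the segments partition the positions of the available goods.
The picking agent therefore receives her favorite available good, and the output is correct for every choice of~$S$.

The running time analysis also requires that Step~2 computes $\guess(g)$ as defined earlier.
Let $g\notin S$.
The runs on $S$ and $S\cup\{g\}$ agree until $g$ is picked, so $t_S(g)$ is the first turn $t\le |S|$ with $g\succ_{a(t)}s_t$, or $|S|+1$ if no such turn exists.
That is, $t_S(g)=z^*$.
The tests are answered correctly because each agent's picks get worse over time: she prefers $g$ to one of her picks up to turn~$c$ if and only if she prefers it to the last of them.

\medskip

\underline{Running time}:
Consider one call, excluding its recursive call.
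Step~1 takes $O(k)$ time, Steps~2 and~3 take $O(k(n+\log m))$ time, and Step~4 takes $O(nk)$ time.
The time for Step~5 is proportional to the number of segments summed over all turns.

We charge each segment to its last position~$p$.
There are at most $n$ positions at which one of the sorted lists from Step~3 ends, and each of them is charged in at most $k$ turns.
For any other position~$p$, the goods $g_p$ and $g_{p+1}$ have the same guessed agent~$j$, and $g_p\succ_j g_{p+1}$.
By \eqref{eq:x},
\[
r(g_p)\le x_j(g_p)\le x_j(g_{p+1})=r(g_{p+1})+\err(g_{p+1}).
\]
Position~$p$ ends a segment only while $g_{p+1}$ has been picked and $g_p$ has not.
By the inequality above, this period is contained in $\err(g_{p+1})+1$ rounds, so $p$ is charged at most $n(\err(g_{p+1})+1)$ times.
The total charge is thus at most
\[
2nk+n\sum_{g\in G}\err(g),
\]
whose expectation is at most $7nk/2$ by Lemma~\ref{lem:sample}.
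Conditioned on its input~$G\neq\emptyset$, a call therefore takes $O(|G|(n+\log m))$ expected time.

Each good belongs to the input at recursion depth $\ell\ge0$ with probability $2^{-\ell}$.
Hence, the recursion ends with probability~$1$, and the expected sizes of all inputs add up to $2m$.
The expected running time of the algorithm is $O(m(n+\log m))$.
\end{proof}

\citet{LiMaSc25} proved that any algorithm that outputs the round-robin allocation with probability at least $2/3$ needs $\Omega(nm+m\log m)$ noiseless comparison queries in expectation on some instance.
Theorem~\ref{thm:algorithm} matches this bound.

\begin{corollary}
With noiseless comparison queries, the randomized query complexity and time complexity of computing the round-robin allocation are both $\Theta(nm+m\log m)$.
\end{corollary}

Theorem~\ref{thm:algorithm} remains true if the order of the agents changes from round to round, as in a snake draft.
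It suffices to use the prescribed order in Step~5 of the outermost call, keeping the cyclic order everywhere else.
Indeed, the analysis uses only two facts about the run on~$G$, namely \eqref{eq:x} and that a round has at most $n$ turns, and neither depends on the order within a round.

\section{Lower Bound}

We now turn to the noisy model, where no corresponding speedup is possible.
Algorithms in this section may be adaptive and randomized, and may use both types of queries.
Let $\lambda=\rho/(1-\rho)\in(0,1)$.

\begin{theorem}
\label{thm:lower}
Let $\delta\in(0,1/2)$.
Suppose that, on every instance, an algorithm with noisy queries outputs the round-robin allocation with probability at least $1-\delta$ and makes at most $Q$ queries in expectation.
Then
\[
Q\ge\frac{nm}{1152}\cdot\frac{\log\bigl(m/(384\delta)\bigr)}{\log(1/\lambda)}.
\]
In particular, $Q=\Omega(nm\log(m/\delta))$ whenever $m/\delta\ge 768$.
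\end{theorem}

We prove the theorem through two lemmas, one describing a family of instances and the other bounding the cost of telling them apart.
As in the lower bound of \citet{Suksompong26}, each of about $m/n$ stages offers $\Theta(n^2)$ places in which to hide a raised utility.
\citet{LiMaSc25} also perturb an instance by promoting one good for one agent.
We gain the additional factor of $\log m$ by hiding $\Theta(m)$ promotions at once and comparing two consecutive numbers of promotions, in the spirit of the lower bounds of \citet{FeigeRaPe94} for threshold functions.

Let $R=\lfloor m/n\rfloor$ and $s=\lfloor n/2\rfloor$.
Choose disjoint \emph{blocks} $M_1,\dots,M_R\subseteq M$ of $n$ goods each.
In each block~$M_b$, designate $s$ goods $f_{b,1},\dots,f_{b,s}$ as \emph{defaults} and $s$ other goods as \emph{targets}.
Give each agent distinct positive integer \emph{base utilities} such that she prefers every good of $M_b$ to every good of $M_{b+1}$ for $b<R$, and ranks the goods outside the blocks last.
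We also require that each agent $i\in[s]$ ranks $f_{b,i}$ first within~$M_b$.

Let $P$ be the set of pairs $(i,g)$ such that $i\in[s]$ and $g$ is a target, so $|P|=Rs^2$.
A set $E\subseteq P$ is \emph{valid} if no target occurs in two of its pairs and no agent is paired with two targets from the same block.
A valid set~$E$ defines an instance: for each $(i,g)\in E$ with $g\in M_b$, raise $u_i(g)$ to $u_i(f_{b,i})+1/2$, and leave all other utilities at their base values.
Let $\cV_\ell$ be the family of valid sets of size~$\ell$, and put $k=\lfloor Rs/2\rfloor$.
Note that $\cV_k$ is nonempty.

\begin{lemma}
\label{lem:family}
The following statements hold.
\begin{enumerate}
\item[(a)] Distinct valid sets have distinct round-robin allocations.
\item[(b)] For each $E\in\cV_k$, there are at least $|P|/4$ pairs $e\in P$ such that $E\cup\{e\}\in\cV_{k+1}$.
\item[(c)] $(k+1)\,|\cV_{k+1}|\le |P|\,|\cV_k|$.
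\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since the base utilities are integers, raising utilities does not change how any agent orders the blocks.
By induction, the goods picked in round~$b$ are exactly those of~$M_b$.
The favorite good of an agent $i\in[s]$ in $M_b$ is the target of this block paired with her in~$E$ if there is one, and $f_{b,i}$ otherwise.
These $s$ goods are distinct and the agents in $[s]$ move first, so each of them gets her favorite.
Thus, a pair $(i,g)\in P$ lies in~$E$ if and only if agent~$i$ receives~$g$.

(b) If $E$ has $k_b$ pairs with a target in $M_b$, then $(s-k_b)^2$ pairs with a target in $M_b$ can be added to it.
By the Cauchy--Schwarz inequality,
\[
\sum_{b=1}^R(s-k_b)^2\ge\frac{(Rs-k)^2}{R}\ge\frac{Rs^2}{4}.
\]

(c) Each member of $\cV_{k+1}$ contains $k+1$ members of $\cV_k$, and each member of $\cV_k$ is contained in at most $|P|$ members of $\cV_{k+1}$.
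\end{proof}

\begin{lemma}
\label{lem:count}
For an algorithm as in Theorem~\ref{thm:lower}, the number $q=64Q/|P|$ satisfies $\lambda^q\le 32\delta/(k+1)$.
\end{lemma}

\begin{proof}
We first fix the adversary for value queries.
For $(i,g)\in P$, the utility $u_i(g)$ takes only two values across our instances, and a corrupted answer reports the incorrect one.
For $(i,g)\notin P$, a corrupted answer is~$0$.

A \emph{transcript} $T$ records the queries, the answers, and the output of an execution.
Let $p_E(T)$ be its probability on the instance defined by~$E$.
This is the product of the probabilities of the recorded answers and a factor that accounts for the algorithm's own choices and does not depend on~$E$.
Say that a comparison query $(i,g,h)$ \emph{involves} the pairs $(i,g)$ and $(i,h)$, and that a value query $(i,g)$ involves the pair $(i,g)$.
Adding a pair~$e$ to~$E$ changes a single utility, so it only affects queries that involve~$e$.
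Such a query has two possible answers, with probabilities $\rho$ and $1-\rho$ in some order.
Consequently, if $E\cup\{e\}$ is valid and at most $q$ queries of~$T$ involve~$e$, then
\begin{equation}
\label{eq:ratio}
p_{E\cup\{e\}}(T)\ge\lambda^q\,p_E(T).
\end{equation}

Call $T$ \emph{successful for} $E\in\cV_k$ if it has at most $4Q$ queries and outputs the round-robin allocation for~$E$.
By Markov's inequality, these transcripts have total probability at least $1-\delta-1/4\ge1/4$ under~$p_E$.
Since a query involves at most two pairs, at most $|P|/8$ pairs are involved in more than $q$ queries of a successful transcript.

Let $\mathcal{X}$ be the set of triples $(E,T,e)$ such that $E\in\cV_k$, the transcript $T$ is successful for~$E$, the set $E\cup\{e\}$ belongs to $\cV_{k+1}$, and at most $q$ queries of $T$ involve~$e$.
By Lemma~\ref{lem:family}(b), for each $E\in\cV_k$ and each $T$ that is successful for~$E$, there are at least $|P|/4-|P|/8=|P|/8$ choices of~$e$.
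Hence, \eqref{eq:ratio} implies that
\[
\sum_{(E,T,e)\in\mathcal{X}}p_{E\cup\{e\}}(T)\ge |\cV_k|\cdot\frac14\cdot\frac{|P|}{8}\cdot\lambda^q.
\]
On the other hand, by Lemma~\ref{lem:family}(a), the output of $T$ determines $E$ and is wrong for $E\cup\{e\}$.
The map $(E,T,e)\mapsto(E\cup\{e\},T)$ is therefore injective on~$\mathcal{X}$, and each pair in its image consists of a member of $\cV_{k+1}$ and a transcript that errs on it.
Using Lemma~\ref{lem:family}(c), we obtain
\[
\sum_{(E,T,e)\in\mathcal{X}}p_{E\cup\{e\}}(T)\le\delta\,|\cV_{k+1}|\le\frac{\delta\,|P|\,|\cV_k|}{k+1}.
\]
Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $R\ge m/(2n)$ and $s\ge n/3$, we have $k+1\ge Rs/2\ge m/12$ and $|P|\ge nm/18$.
Lemma~\ref{lem:count} gives $\lambda^q\le384\delta/m$, that is, $q\ge\log(m/(384\delta))/\log(1/\lambda)$.
The theorem follows because $Q=q|P|/64\ge q\cdot nm/1152$.
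\end{proof}

For each type of noisy query, \citet{LiMaSc25} gave a deterministic algorithm that runs in $O(nm\log(m/\delta))$ time and is correct with probability at least $1-\delta$.
Theorem~\ref{thm:lower} shows that these algorithms are optimal up to a constant factor, even among randomized algorithms.

\end{document}
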